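\documentclass[11pt]{article}

\usepackage{mathtools,amssymb,fullpage}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}
\numberwithin{equation}{section}

\def\be#1\ee{\begin{align}#1\end{align}}
\def\nn{\nonumber}
\def\q{\qquad}
\def\f{\frac}
\def\eps{\varepsilon}
\def\lb{\big\lbrace}
\def\rb{\big\rbrace}
\def\ip{\lrcorner\,}
\def\ipp{\ip\!\!\!\ip}
\def\De{\mathrm{D}}
\def\de{\mathrm{d}}
\def\D{\mathcal{D}}
\def\Q{\mathcal{Q}}
\def\Rr{\mathcal{R}}
\def\Hs{\mathsf{H}}
\def\Ts{\mathsf{T}}
\def\RR{\mathbb{R}}
\def\KK{\mathbb{K}}
\def\mf#1{\mathfrak{#1}}

\begin{document}

\title{\Large\textbf{Maximal edge mode symmetries in 3d gravity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extended phase space of first order three-dimensional gravity is known to carry the boundary symmetry $\text{Diff}(S)\ltimes\text{SL}(2,\RR)^S$. We determine how far this algebra can be enlarged by local charges, with no boundary conditions and no change of the symplectic structure. For any cosmological constant, and any spacelike boundary with a non-vanishing null expansion, we extend the Lorentz currents to a centreless $\mf{so}(3,2)$ current algebra whose translations move the boundary along a null normal. These currents commute with a centrally extended BMS$_3$ or double Virasoro algebra, and the two sets of charges together determine the boundary fields. We then prove that this result is optimal. A centreless current algebra has at most four independent currents and can translate the boundary in only one direction, $\mf{so}(3,2)$ is the largest semisimple possibility, and Lorentz invariance forces the Brown--Henneaux central charge. In metric variables we obtain integrable charges for the extended and universal corner symmetry algebras on the Donnelly--Freidel phase space, and show that the cubic Casimir of the former vanishes in every local realization.
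\end{abstract}

\tableofcontents

\section{Motivations}

A subregion of a gravitational system carries degrees of freedom on its co-dimension 2 boundary $S$, and the symmetries acting on them are expected to organize its quantum states. The extended phase space of \cite{DF,Speranza1} makes this idea precise at the classical level. For three-dimensional gravity in triad and connection variables it was constructed by Geiller \cite{Geiller}, whose main result is that the symmetries preserving $S$ form the algebra of $\text{Diff}(S)\ltimes\text{SL}(2,\RR)^S$, as they do in the metric theory. Here the superscript denotes functions on $S$. Two matters were left unsettled in that work. The transformations which move $S$ could be made Hamiltonian only by imposing boundary conditions, and the relation with BMS$_3$ and its central extension was posed as a question.

Both matters have since received much attention. Adding the two normal translations gives the extended corner symmetry $\text{Diff}(S)\ltimes(\text{SL}(2,\RR)\ltimes\RR^2)^S$, and replacing SL by GL gives the universal corner symmetry \cite{CL,FOPS}. The extended algebra is represented by Poisson brackets in \cite{CLP,Freidel}. This requires a different symplectic structure, in which the embedding fields are additional physical degrees of freedom \cite{Speranza2}. Representations of the corresponding group in three dimensions have recently been constructed in \cite{NV}.

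On the original phase space, the boundary triad and connection form a Ka\v c--Moody algebra with a Schwinger term \cite{GeillerCS}. Their quadratic combinations give a centreless BMS$_3$ or double Witt algebra, to which adjustable central charges can be added by a twist \cite{GG,GGM}. In particular gauges, non-integrable charges can also be made integrable by a field-dependent redefinition of the parameters, called a change of slicing \cite{Adami1}. In this way \cite{GGZ,Adami2} obtain the sum of a Heisenberg algebra and of the Brown--Henneaux algebra \cite{BH} or its flat limit \cite{BC}, while other slicings give arbitrary central charges \cite{Taghiloo}. There are therefore many examples of boundary algebras. To our knowledge, it is not known which corner algebras can be reached by such redefinitions, whether the extended corner symmetry is one of them, or what singles out a central charge at finite distance.

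The goal of this work is to answer these questions for charges which are local on $S$. We keep the symplectic structure of \cite{Geiller}, fix no gauge, and allow any cosmological constant $\Lambda=-\lambda$. Our first result is that, when $S$ is spacelike and one of its null expansions does not vanish, there are integrable charges for the algebra
\be\label{main}
\Big(\mf{diff}(S)\ltimes\mf{so}(3,2)^S\Big)\oplus\widehat{\mf{bms}}_\lambda.
\ee
The last term is the centrally extended BMS$_3$ algebra for $\lambda=0$ and two Virasoro algebras for $\lambda>0$. The algebra of \cite{Geiller} is a subalgebra of \eqref{main}, and the charges determine the triad and the connection along $S$. Our second result is that one cannot do better, however many derivatives the charges contain. No centreless current algebra has more independent currents or more directions of translation, and no semisimple one is larger. Moreover, every Lorentz-invariant algebra of BMS$_3$ or double Virasoro type has the Brown--Henneaux central charge. Our third result is that the extended corner symmetry is realized on the phase space of \cite{DF}, and that in every local realization its translation charge is null.

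Several ingredients are borrowed. The expansion is known as the charge of null supertranslations \cite{CFP,Adami1}, the length as a boundary Hamiltonian \cite{Wieland}, and the action of $\mf{so}(3,2)$ on a massless particle goes back to \cite{Dirac}. The existence of a Brown--Henneaux algebra at finite distance is contained in \cite{Adami2}, which is the closest earlier result. Our gauge-independent formulas for its generators are Drinfeld--Sokolov invariants \cite{DS}, and the way they decouple is a classical relative of inverse Hamiltonian reduction \cite{Adamovic}. What is new is the conformal current algebra, the realization of the corner algebras on the unmodified phase space, and the optimality statements.

In section \ref{sec:first} we construct the charges of \eqref{main} in first order variables, and then prove the bounds and the uniqueness of the central charge. Section \ref{sec:metric} treats the metric theory. Two appendices contain the facts about differential operators which we use and the corner term relating the two formulations.

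\section{First order gravity}
\label{sec:first}

We work in Lorentzian signature and in units $8\pi G=1$, with the Lagrangian
\be
L=e\wedge\left(F+\f{\lambda}{6}[e\wedge e]\right).
\ee
The fields take values in $\mf{so}(2,1)$. We denote by a dot the invariant product, normalized to one half of the Killing form. Anti-de Sitter space of radius $\ell$ has $\lambda=1/\ell^2$.

\subsection{Extended phase space}

The edge modes of \cite{Geiller} are an embedding $X$ and a Lorentz frame $u$. They enter the extended potential only through the gauge-invariant dressed fields $X^*u^*e$ and $X^*u^*\omega$, which live on a fixed reference region. From now on $e$ and $\omega$ stand for these dressed fields, $\Sigma$ for the reference slice, and $S$ for its boundary circle. On the space of solutions we then have
\be
\Theta=\int_\Sigma\delta\omega\wedge e,\q\Omega=\delta\Theta=-\int_\Sigma\delta\omega\wedge\delta e.
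\ee
For Lie algebra-valued parameters $\alpha$ and $\beta$, consider the transformations
\be\label{flow}
\delta_{\alpha,\beta}e=[e,\alpha]+\De\beta,\q\delta_{\alpha,\beta}\omega=\De\alpha+\lambda[e,\beta].
\ee
If $\beta=w\ip e$, this is on-shell the diffeomorphism along $w$ plus the Lorentz transformation with parameter $\alpha-w\ip\omega$. These are therefore the boundary symmetries of \cite{Geiller}, and $\beta$ is the displacement of $S$. Integration by parts and the linearized equations of motion give the field space contraction
\be\label{contraction}
-\delta_{\alpha,\beta}\ipp\Omega=\oint\alpha\cdot\delta e+\beta\cdot\delta\omega,
\ee
which holds also when the parameters depend on the fields.

In the rest of this section, $e$ and $\omega$ denote the components along a coordinate $\varphi$ on $S$. We write a prime or $\partial$ for the $\varphi$ derivative, and $\De=\partial+[\omega,\,\cdot\,]$. A \emph{local density} $v$ is a real analytic function of $e$, $\omega$ and finitely many of their derivatives, defined on a connected open set of such jets. Its charge with field-independent smearing $x$ is $v[x]\coloneqq\oint x\cdot v$.

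Every such charge $\mathcal{F}$ is integrable in the sense of Hamilton's equation. Indeed, by \eqref{contraction} it generates the transformation \eqref{flow} with
\be\label{gradient}
\alpha=\f{\delta\mathcal{F}}{\delta e},\q\beta=\f{\delta\mathcal{F}}{\delta\omega},\q\lb\mathcal{F},\,\cdot\,\rb=\delta_{\alpha,\beta}.
\ee
In particular, the generators found in \cite{Geiller} are the Lorentz charges $e[\alpha]$ and the diffeomorphism charges $\D[f]$, where
\be
\D\coloneqq e\cdot\omega,\q\lb\D[f],e\rb=(fe)',\q\lb\D[f],\omega\rb=(f\omega)'.
\ee
Near a point of $S$, one can solve \eqref{flow} for $(\alpha,\beta)$ given any variation of $(e,\omega)$. The jets reached on an open set of phase space thus form an open set. A relation between brackets of local charges which holds for all smearings is therefore an identity between functions of jets, whatever the topology of $\Sigma$.

\subsection{Boundary symmetries}
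\label{subsec:conformal}

We first extend the Lorentz currents to the conformal algebra. Let $S$ be spacelike, with length element $\rho\coloneqq\sqrt{e\cdot e}$ and unit tangent $t\coloneqq e/\rho$. Choose null normals $k$ and $n$ such that
\be
[t,k]=k,\q[t,n]=-n,\q[k,n]=t,\q k\cdot n=1.
\ee
They are unique up to reciprocal rescalings. Their derivatives define three functions $a$, $b$ and $\kappa$ by
\be\label{Frenet}
\De k=ak-\kappa t,\q\De t=\kappa n-bk,\q\De n=-an+bt,
\ee
and the expansion of $S$ along $k$ is $-\kappa/\rho$. For a vector $\xi=\xi^+k+\xi^0t+\xi^-n$ we have $[e,\xi]=\rho(\xi^+k-\xi^-n)$ and
\be\label{components}
\De\xi=\big((\partial+a)\xi^+-b\xi^0\big)k+\big(\partial\xi^0-\kappa\xi^++b\xi^-\big)t+\big((\partial-a)\xi^-+\kappa\xi^0\big)n.
\ee
A variation of the connection at fixed frame reads
\be\label{variation omega}
\delta\omega=\delta b\,k+\delta a\,t+\delta\kappa\,n.
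\ee

The new currents are
\be
P\coloneqq\kappa n=\f{1}{2}\big(\De t-[t,\De t]\big),\q K\coloneqq\f{\rho^2}{\kappa}k.
\ee
They do not depend on the scaling of the normals, and they are Lorentz vectors and densities of weight one. The current $P$ exists for every spacelike $S$. The current $K$ requires $\kappa\neq0$, in which case we call $S$ \emph{non-marginal}. This condition is open and does not constrain the variations of the fields.

Let us show that the components of $P$ commute. We need the parameters \eqref{gradient} of the charge $P[\xi]=\oint\kappa\xi^+$. From \eqref{variation omega} we get $\beta=\xi^+k$. Since $P$ does not depend on $\rho$, we have $\alpha^0=0$. The other components of $\alpha$ are fixed by Lorentz covariance, because $\lb e[\gamma],P\rb=[P,\gamma]$ and the antisymmetry of the bracket imply
\be\label{P on e}
[e,\alpha]+\De\beta=\lb P[\xi],e\rb=[P,\xi]=\kappa(\xi^0n-\xi^+t).
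\ee
Using $\De\beta=\big((\partial+a)\xi^+\big)k-\kappa\xi^+t$, we find
\be\label{P parameters}
\alpha=-\f{1}{\rho}\Big(\big((\partial+a)\xi^+\big)k+\kappa\xi^0n\Big),\q\beta=\xi^+k.
\ee
The charge $P[\xi]$ therefore moves $S$ by the projection of $\xi$ on the null normal $k$. In the bracket of two such charges the cosmological constant drops out, since $\beta_1$ and $\beta_2$ are parallel, and we are left with
\be
\lb P[\xi_1],P[\xi_2]\rb
&=\oint\alpha_2\cdot[P,\xi_1]-\De\beta_2\cdot\alpha_1\nn\\
&=\oint-\f{\kappa}{\rho}\xi_1^0(\partial+a)\xi_2^++\f{\kappa}{\rho}\xi_1^0(\partial+a)\xi_2^+=0.
\ee
Thus $e$ and $P$ form a centreless Poincar\'e current algebra for every $\lambda$.

The remaining brackets follow algebraically. The charge $\rho[f]$ generates the Lorentz transformation with $\alpha=ft$, which fixes $e$ and acts as $\delta P=fP$, $\delta K=-fK$. The current $K$ is the function of $e$ and $P$ determined by $K\cdot K=K\cdot e=0$ and $K\cdot P=e\cdot e$, so that its variation is given by
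\be\label{variation K}
\delta K\cdot K=0,\q\delta K\cdot e=-K\cdot\delta e,\q\delta K\cdot P=2e\cdot\delta e-K\cdot\delta P.
\ee
Inserting \eqref{P on e} and $\delta P=0$ gives
\be\label{P on K}
\lb P[\xi],K\rb=-2\rho\xi^+k-\rho\xi^0t=-\rho\xi-[e,\xi].
\ee
By covariance and antisymmetry, the charge $K[\xi]$ then acts as
\be
\delta e=[K,\xi]=\f{\rho^2}{\kappa}(\xi^-t-\xi^0k),\q\delta P=\rho\xi-[e,\xi]=\rho\xi^0t+2\rho\xi^-n.
\ee
For this variation all the right-hand sides in \eqref{variation K} vanish, so the components of $K$ commute. Altogether, the non-vanishing brackets are
\begin{gather}
\lb e[\alpha],e[\gamma]\rb=e\big[[\alpha,\gamma]\big],\q\lb e[\alpha],P[\xi]\rb=P\big[[\alpha,\xi]\big],\q\lb e[\alpha],K[\xi]\rb=K\big[[\alpha,\xi]\big],\nn\\
\lb\rho[f],P[\xi]\rb=P[f\xi],\q\lb\rho[f],K[\xi]\rb=-K[f\xi],\nn\\
\lb P[\xi],K[\zeta]\rb=-\rho[\xi\cdot\zeta]-e\big[[\xi,\zeta]\big].\label{conformal}
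\end{gather}
This is a copy of the conformal algebra $\mf{so}(3,2)$ at each point of $S$, with the length element as the dilatation. The ten currents have weight one, so together with $\D$ they generate $\mf{diff}(S)\ltimes\mf{so}(3,2)^S$ without central extension.

\subsection{Lorentz-invariant charges}
\label{subsec:BMS}

The conformal currents are functions of four of the six boundary fields, namely $e$ and $\kappa$. We now show that the other two can be chosen to commute with them. On a non-marginal boundary we scale the normals so that $\kappa=1$, which means that $n=P$ and $k=K/\rho^2$. The functions $a$ and $b$ are then Lorentz invariant, and we define
\be\label{JM}
J\coloneqq\rho'+a\rho,\q M\coloneqq b+a'+\f{1}{2}a^2+\f{\lambda}{2}\rho^2.
\ee
For example, a round circle in Minkowski space parametrized by its angle is non-marginal and has $J=0$ and $2M=-1$.

Let us find the parameters \eqref{gradient} of $\mathcal{F}=J[g]+M[f]$, using the abbreviation $\hat{h}\coloneqq ah-h'$. The variations $\delta e=\delta\rho\,t$ and $\delta\omega=\delta b\,k+\delta a\,t$ leave the normalized frame unchanged, so we can read off
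\be
\alpha^0=\hat{g}+\lambda\rho f,\q\beta^0=\hat{f}+\rho g,\q\beta^-=f.
\ee
Lorentz invariance of $\mathcal{F}$ means that $[e,\alpha]+\De\beta=0$. By \eqref{components}, this gives
\be
\alpha^-=g,\q\beta^+=\partial\beta^0+bf,\q\rho\alpha^+=b\beta^0-(\partial+a)\beta^+.
\ee
The $n$ component of $\delta\omega=\De\alpha+\lambda[e,\beta]$ is then $g'-ag+\alpha^0-\lambda\rho f=0$. The flow of $\mathcal{F}$ therefore preserves both $e$ and $\kappa$, which proves that $J$ and $M$ commute with all the conformal currents. The other two components are
\be
\delta a=\partial\alpha^0-\alpha^++bg,\q\delta b=(\partial+a)\alpha^+-b\alpha^0+\lambda\rho\beta^+,
\ee
and they lead to
\be
\delta J&=\rho\,\delta a=\rho(\partial\alpha^0+bg)+(\partial+a)\beta^+-b\beta^0,\nn\\
\delta M&=\delta b+(\partial+a)\delta a=(\partial+a)(\partial\alpha^0+bg)-b\alpha^0+\lambda\rho\beta^+.\label{delta JM}
\ee
With the notation $\nabla_Zh\coloneqq Z'h+2Zh'$, expanding \eqref{JM} gives the two identities
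\be
(\partial+a)(\rho h)'+\rho\hat{h}'=\nabla_Jh,\q(\partial+a)(\hat{h}'+bh)-b\hat{h}+\lambda\rho(\rho h)'=\nabla_Mh-h'''.
\ee
Substituting them in \eqref{delta JM}, we obtain
\be\label{BMS}
\begin{pmatrix}\delta J\\\delta M\end{pmatrix}=\Hs_0\begin{pmatrix}g\\f\end{pmatrix},\q
\Hs_0\coloneqq\begin{pmatrix}\nabla_J&\nabla_M-\partial^3\\\nabla_M-\partial^3&\lambda\nabla_J\end{pmatrix}.
\ee
These brackets define $\widehat{\mf{bms}}_\lambda$. The coefficient of $-\partial^3$ is $c/24\pi$, so for $\lambda=0$ we have BMS$_3$ with $c=3/G$. For $\lambda=1/\ell^2$, the combinations $(J\pm\ell M)/2$ are commuting Virasoro generators with $c=\pm12\pi\ell=\pm3\ell/2G$, the sign reflecting the opposite orientations of the two chiralities.

The charges constructed so far are complete. Indeed, $e$ and $P$ determine $\rho$ and the frame, \eqref{JM} can be solved for $a$ and $b$, and \eqref{Frenet} then determines $\omega$. In particular, $a=n\cdot\De k=n\cdot k'+\omega\cdot t$ gives
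\be\label{split}
\D=J+\D_0,\q\D_0\coloneqq\f{1}{2\rho}(K\cdot P'-P\cdot K').
\ee
Since $\D_0$ is built from the conformal currents, it commutes with $J$ and $M$. It follows from \eqref{split} that it acts on these currents as $\D$ does, and that it generates a centreless copy of $\mf{diff}(S)$.

We have thus established \eqref{main}. The first summand is generated by $(\D_0,e,\rho,P,K)$ and the second by $(J,M)$. The diffeomorphisms of \cite{Geiller} are the diagonal combination of $\D_0$ and of the superrotations $J$, which explains how the algebra found there is related to the centrally extended BMS$_3$ algebra.

\subsection{Maximality}
\label{subsec:max}

We now ask whether another choice of charges could give more. By a \emph{centreless current algebra} we mean a finite-dimensional real Lie algebra $\mf{a}$ and an $\mf{a}^*$-valued local density $j$ such that
\be\label{current}
\lb j[x],j[y]\rb=j\big[[x,y]\big],\q\lb\D[f],j\rb=fj'+f'Wj,
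\ee
for all $x,y:S\to\mf{a}$. Here $W$ is a constant matrix of density weights, and the usual semi-direct product $\mf{diff}(S)\ltimes\mf{a}^S$ has $W=1$. The number of independent currents is the rank of the differential operator $\Ts$ defined by $\delta j=\Ts(\delta e,\delta\omega)$. We are going to prove that every centreless current algebra has the following properties.
\begin{itemize}
\item[(a)] \emph{There are at most four independent currents, and the coadjoint orbits met by $j$ have dimension at most four.}
\item[(b)] \emph{If $j$ meets an orbit of dimension four and $W=1$, every homogeneous Casimir polynomial of positive degree vanishes on $j$.}
\item[(c)] \emph{If the Lorentz currents $e$ are among the components of $j$, the displacement $\beta$ generated by $j[x]$ depends on $x$ only through a single function on $S$.}
\item[(d)] \emph{If $\mf{a}$ is semisimple and the components of $j$ are linearly independent, then $\dim\mf{a}\leq10$, with equality only for $\mf{a}=\mf{so}(3,2)$.}
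\end{itemize}
The conformal currents attain the bounds in (a), (c) and (d).

The tool is an integer attached to the brackets. For a collection $v$ of local densities, define the matrix differential operator $\Hs_v$ by $\lb v[x],v\rb=\Hs_vx$. When $\Hs_v$ is non-degenerate it has a degree, which for a triangular matrix is the sum of the orders of the diagonal entries. We show in appendix \ref{app:degree} that
\be\label{bound}
\deg\Hs_v\geq6\q\text{for any six local densities with $\Hs_v$ non-degenerate.}
\ee

The operator $\Hs_j$ has order zero and is the matrix of the form $(x,y)\mapsto j([x,y])$. Its rank at a point is the dimension of the coadjoint orbit through $j$. Let $r$ be the maximal value of this rank, which is even. If $r\geq6$, there are six components of $j$ whose bracket operator is an invertible matrix of order zero. It has degree zero, which contradicts \eqref{bound}. Hence $r\leq4$.

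Suppose that $r=4$. We restrict to an open set of jets on which the orbits have dimension four and on which $j$ is a submersion onto a submanifold $Y\subset\mf{a}^*$. For constant $x$, the vector $\lb j[x],j\rb=j([x,\,\cdot\,])$ is a variation of $j$ and is thus tangent to $Y$. The orbits therefore foliate $Y$. If $\dim Y>4$, the Frobenius theorem provides locally a non-constant analytic function on $Y$ which is constant on the leaves. Composing it with $j$ gives a non-constant local density $C$ which commutes with $j$, and hence with itself. By \eqref{current} we have
\be
\lb\D[f],C\rb=C'f+C_1f'\eqqcolon\mathsf{L}f
\ee
for some density $C_1$. The operator $\mathsf{L}$ is non-zero because $C'\neq0$. Now choose four components of $j$ with an invertible bracket matrix $B$, and let $v=(j_1,\dots,j_4,C,\D)$. Then
\be
\Hs_v=\begin{pmatrix}B&0&*\\0&0&\mathsf{L}\\ *&-\mathsf{L}^*&*\end{pmatrix}.
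\ee
After permuting rows and columns, this is block triangular with diagonal blocks $-\mathsf{L}^*$, $B$ and $\mathsf{L}$. It is non-degenerate and of degree at most two, which again contradicts \eqref{bound}. Therefore $\dim Y=4$, and $Y$ is locally an open subset of a single orbit. In particular $j$ is a function of four densities, and $\operatorname{rank}\Ts\leq4$.

If instead $r\leq2$, we use $\Hs_j=\Ts\Hs\Ts^*$, where $\Hs$ is the non-degenerate $6\times6$ bracket operator of $(e,\omega)$. Sylvester's inequality gives $2\geq r\geq2\operatorname{rank}\Ts-6$, so again $\operatorname{rank}\Ts\leq4$. This proves (a).

In the situation of (b), we have just seen that $j$ maps an open set into a single orbit. A Casimir polynomial $C(j)$ is constant on this set, and hence everywhere by analyticity. If it is homogeneous of degree $d>0$, then $0=\lb\D[f],C\rb=d\,f'C$ for all $f$, so $C=0$.

To prove (c), let $\Ts_\omega$ be the part of $\Ts$ which acts on $\delta\omega$. Since $e$ is among the currents, $\operatorname{rank}\Ts=3+\operatorname{rank}\Ts_\omega$, and (a) gives $\operatorname{rank}\Ts_\omega\leq1$. Such an operator is the product of a column $\mathsf{U}$ and a row $\mathsf{V}$ of differential operators. The displacement is then $\beta=\Ts_\omega^*x=\mathsf{V}^*(\mathsf{U}^*x)$, which depends only on the function $\mathsf{U}^*x$.

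For (d), we use that a non-zero adjoint orbit of a complex simple Lie algebra has dimension at least $2h^\vee-2$, where $h^\vee$ is the dual Coxeter number. This is the dimension of the minimal nilpotent orbit, which lies in the closure of the cone over any non-zero orbit \cite{CM,Wang}. By analyticity, a generic value of $j$ has a non-zero component in every simple ideal of $\mf{a}_\mathbb{C}$. The sum of the numbers $2h^\vee-2$ over these ideals is thus at most four, which leaves
\be
\mf{a}_\mathbb{C}=\mf{sl}_2,\q\mf{sl}_2\oplus\mf{sl}_2,\q\mf{sl}_3,\q\mf{so}_5.
\ee
The largest is $\mf{so}_5$, of dimension ten. Its only four-dimensional orbit consists of the matrices of rank two and square zero. The image of such a matrix is a totally isotropic plane, and a real plane of this kind exists only in signature $(3,2)$. This proves (d).

As an application, let $\tilde{P}\neq0$ be any local density which completes $\D$ and $e$ to the algebra $\mf{diff}(S)\ltimes\mf{iso}(2,1)^S$. Poincar\'e orbits with non-zero momentum are four-dimensional, so (b) gives
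\be
\tilde{P}\cdot\tilde{P}=0,\q e\cdot\tilde{P}=0.
\ee
The translation current is therefore always a null normal to $S$.

\subsection{Central charges}
\label{subsec:central}

It remains to show that the second summand of \eqref{main} is rigid. Let $\tilde{J}$ and $\tilde{M}$ be linearly independent local densities, defined for spacelike $S$, which commute with the Lorentz charges. Suppose that their bracket operator is
\be\label{general BMS}
\tilde{\Hs}=\begin{pmatrix}\mathsf{A}&\mathsf{B}\\\mathsf{B}&\tilde{\lambda}\mathsf{A}\end{pmatrix},\q\mathsf{A}=\nabla_{\tilde{J}}-c_1\partial^3,\q\mathsf{B}=\nabla_{\tilde{M}}-c_2\partial^3,
\ee
for some real constants $\tilde{\lambda}$, $c_1$ and $c_2$. This family contains BMS$_3$ and the double Virasoro algebra with all their central charges, including zero. We will prove that \emph{necessarily}
\be\label{rigidity}
c_1=0,\q c_2\neq0,\q\tilde{\lambda}=\lambda c_2^2.
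\ee
In other words, $\tilde{J}$ and $\tilde{M}/c_2$ satisfy exactly the brackets \eqref{BMS}.

We may restrict to non-marginal jets, which are parametrized by the jets of the frame and of $(\rho,J,M)$. Lorentz transformations act locally transitively on the former and fix the latter. On a smaller open set, $\tilde{J}$ and $\tilde{M}$ are thus functions of the jets of $(\rho,J,M)$. Since $\rho$ commutes with these three fields, we have
\be
\tilde{\Hs}=\Ts\Hs_0\Ts^*,
\ee
where $\Ts$ is now the $2\times2$ linearization of $(\tilde{J},\tilde{M})$ with respect to $(J,M)$.

Constant row and column operations, complex if $\tilde{\lambda}<0$, make $\tilde{\Hs}$ triangular with diagonal entries $\mathsf{B}\pm\tilde{\lambda}^{1/2}\mathsf{A}$. These are non-zero by linear independence and have order at most three. Thus $\tilde{\Hs}$ is non-degenerate and $\deg\tilde{\Hs}\leq6$, with equality only if $c_2^2\neq\tilde{\lambda}c_1^2$. On the other hand, $\deg\tilde{\Hs}=6+2\deg\Ts\geq6$. We conclude that $c_2^2\neq\tilde{\lambda}c_1^2$ and $\deg\Ts=0$, so that $\Ts$ has an inverse which is a differential operator.

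Fix a configuration on an interval $I$ along which the coefficients of $\Ts$ and $\Ts^{-1}$ are regular. Let $\tilde{V}$ and $V$ be the kernels of $\tilde{\Hs}$ and $\Hs_0$ on $I$. Then $\Ts^*:\tilde{V}\to V$ is a bijection. We now check that it preserves a Lie bracket, which is the analogue of the isotropy bracket of Poisson geometry \cite{Weinstein}, and a bilinear form.

To describe them, write the pair $(g,f)$ as $x=g+\eps f$ in the ring $\tilde{\Rr}=\RR[\eps]/(\eps^2-\tilde{\lambda})$. Let $\tilde{c}$ be the linear form with $\tilde{c}(1)=c_1$ and $\tilde{c}(\eps)=c_2$. The pairing $\tilde{c}(xy)$ is non-degenerate, so there is an $\tilde{\Rr}$-valued function $U$ with $g\tilde{J}+f\tilde{M}=\tilde{c}(Ux)$. Then \eqref{general BMS} becomes
\be\label{ring form}
y\cdot\tilde{\Hs}x=\tilde{c}\big(y(U'x+2Ux'-x''')\big).
\ee
The kernel $\tilde{V}$ is spanned by products of solutions of $\psi''=U\psi/2$. With the bracket $[x,y]=xy'-x'y$, it is the Lie algebra $\mf{sl}(2,\RR)\otimes\tilde{\Rr}$. The same holds for $V$, with $\Rr=\RR[\eps]/(\eps^2-\lambda)$, $c(1)=0$ and $c(\eps)=1$.

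Take $x,y\in\tilde{V}$, and vary $Z=(J,M)$ with compact support in $I$ at fixed $\rho$. In the variation of $\Ts\Hs_0\Ts^*$, the terms containing $\delta\Ts$ drop out after integration because $\Hs_0\Ts^*x=\Hs_0\Ts^*y=0$. Using \eqref{ring form} and its analogue for $\Hs_0$, we get
\be
-\int_I[x,y]\cdot\Ts\delta Z=\int_Iy\cdot\delta\tilde{\Hs}\,x=\int_I\Ts^*y\cdot\delta\Hs_0\,\Ts^*x=-\int_I[\Ts^*x,\Ts^*y]\cdot\delta Z.
\ee
As $\delta Z$ is arbitrary, $\Ts^*$ is an isomorphism of Lie algebras.

Next, let $\chi$ be a smooth function equal to $0$ near the left end of $I$ and to $1$ near the right end. For $x,y\in\tilde{V}$, the integrand below is a total derivative, and
\be\label{form}
\langle x,y\rangle\coloneqq\int_Iy\cdot\tilde{\Hs}(\chi x)=\tilde{c}(x'y'-xy''-x''y+2Uxy)=\f{1}{2}\tilde{c}\big(\operatorname{tr}_{\tilde{\Rr}}(\operatorname{ad}_x\operatorname{ad}_y)\big).
\ee
The last equality follows from the action of $\operatorname{ad}_x$ on the initial data $(y,y',y'')$, whose matrix is
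\be
\begin{pmatrix}-x'&x&0\\-x''&0&x\\-2Ux'&2Ux-x''&x'\end{pmatrix}.
\ee
Both $\Hs_0\Ts^*(\chi x)$ and $\Ts^*(\chi x)-\chi\Ts^*x$ have compact support. Integrating by parts and using $\Hs_0\Ts^*y=0$ therefore gives $\langle x,y\rangle=\langle\Ts^*x,\Ts^*y\rangle$.

By Schur's lemma, the endomorphisms of $\mf{sl}(2,\RR)\otimes\Rr$ which commute with the adjoint action are the multiplications by $\Rr$. Hence $\Ts^*$ induces an algebra isomorphism $\iota:\tilde{\Rr}\to\Rr$, which relates the two traces in \eqref{form}. These traces take all values in the ring, so the invariance of \eqref{form} means that $\tilde{c}=c\circ\iota$. Finally, $\iota(\eps)$ is not real but has a real square, so $\iota(\eps)=s\eps$ with $s\neq0$ and $\tilde{\lambda}=s^2\lambda$. This gives $c_1=0$ and $c_2=s$, which is \eqref{rigidity}.

In particular, two commuting Lorentz-invariant Virasoro generators exist only for $\Lambda<0$, and their central charges are $\pm3\ell/2G$. Lorentz invariance cannot be dropped from this statement, since the quadratic charges of \cite{GG,GGM}, which depend on the frame, have other central charges.

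\section{Metric gravity}
\label{sec:metric}

We now turn to the phase space of \cite{DF,Speranza1}, whose potential $\Theta_g$ is the Einstein--Hilbert potential of the dressed metric. Let $S$ be non-marginal, with $\kappa=1$, and let $x^A$, $A=1,2$, be transverse coordinates vanishing on $S$. We decompose the transverse components of the triad as $e_A=e_A^+k+e_A^0t+e_A^-n$, and denote by $k^A$ the transverse coordinate components of $k$. With $\Delta\coloneqq|\eps^{AB}e_A^+e_B^-|$, we define
\be\label{pq}
p_A\coloneqq\Delta^{-1/2}e_A^+,\q q^A\coloneqq\rho\,\Delta^{1/2}k^A,\q q^Ap_A=\rho.
\ee
The six fields $(p,q,J,M)$ depend only on the metric. They encode the length element, the extrinsic curvature, the normal connection and the conformal normal metric of $S$, and local densities are now functions of their jets. We show in appendix \ref{app:corner} that
\be\label{metric potential}
\Theta_g=\Theta_0+\oint q^A\delta p_A,\q\Theta_0\coloneqq\Theta-\oint\f{1}{\rho}K\cdot\delta P.
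\ee

Let us compute the brackets. The first order flow of $P[\xi]$ fixes $P$, $J$ and $M$. By \eqref{P on e} and \eqref{P on K}, it changes $\rho$ by $-\xi^+$ and $K/\rho$ by $-\xi+\xi^-n$. Since $n\cdot\delta P=0$, its contraction with $\delta\Theta_0$ is $-\delta P[\xi]+\oint\xi\cdot\delta P=0$. Diffeomorphisms which vanish on $S$ are also null directions of $\delta\Theta_0$ and fix $J$ and $M$. They act on $(p,q)$ by arbitrary traceless matrices, which produces every variation preserving $\rho$. Combining the two, any variation of $(p,q)$ at fixed $(J,M)$ is realized by a null direction of $\delta\Theta_0$.

The first order flow of $J[g]+M[f]$ fixes $e$ and $P$, so it has the same contraction with $\delta\Theta_0$ as with $\Omega$. It can be corrected by a diffeomorphism vanishing on $S$ so as to fix $p$ and $q$. It follows from \eqref{metric potential} that $J$ and $M$ still satisfy \eqref{BMS}, that they commute with $p$ and $q$, and that
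\be\label{Darboux}
\lb p[\xi],q^A\rb=-\xi^A,\q\lb p[\xi],p_A\rb=0,\q\lb q[\eta],q^A\rb=0.
\ee

The charges of \cite{DF} are easily written in these variables. The $\mf{sl}(2,\RR)$ currents are the traceless part $N^A{}_B$ of $q^Ap_B$. Under $f\partial_\varphi$, both $P$ and $p$ are densities of weight one, and contracting \eqref{metric potential} with this transformation gives the diffeomorphism density
\be
\D_g=\D-\f{1}{\rho}K\cdot P'+q^Ap_A'=J-p_A\partial q^A,
\ee
where we have used \eqref{split}. The fields $\rho^{-1/2}p$ and $\rho^{1/2}q$ are again canonically conjugate and have weight $1/2$. Their ten quadratic monomials are currents of $\mf{sp}(4,\RR)\simeq\mf{so}(3,2)$ which include $N$. The algebra \eqref{main} is therefore present in the metric theory as well.

We can also attach a charge to every vector field $\xi$ on $S\times\RR^2$, following the realization of vector fields on loops given in \cite{Larsson}. With $X^\mu=(\varphi,q^A)$ and $\Pi_\mu=(\D_g,p_A)$, we set
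\be\label{all charges}
\Q[\xi]\coloneqq\oint\xi^\mu(X)\Pi_\mu.
\ee
For field-independent smearings, \eqref{BMS} and \eqref{Darboux} give
\be
\lb\Pi[x],\Pi[y]\rb=-\Pi[x^\varphi y'-y^\varphi x'],\q\lb\Pi[x],X^\mu\rb=x^\varphi\partial X^\mu-x^\mu.
\ee
When the Leibniz rule is applied to \eqref{all charges}, the terms containing $\partial X^\mu$ cancel between these two contributions, and we obtain
\be
\lb\Q[\xi],\Q[\zeta]\rb=-\Q\big[[\xi,\zeta]\big].
\ee
Restricting to $\xi^\varphi=f(\varphi)$ and to $\xi^A$ affine in $x^A$ gives the universal corner algebra, with densities $\D_g$, $q^Ap_B$ and $p_A$. It contains the extended corner algebra and the charges of \cite{DF}, and it has no central extension. The additional generators act by field-dependent diffeomorphisms. The translation $p[\xi]$ moves $S$ by $(\xi^Ap_A)k$, and the trace of $\mf{gl}(2,\RR)$ has the charge $\rho[f]$ and acts as a boost.

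Finally, the bracket operator of $(p,q,J,M)$ is the direct sum of a constant invertible matrix and $\Hs_0$, so it has degree six. The bound \eqref{bound} and statements (a), (b) and (d) therefore hold in the metric theory with the same proofs. Let $\tilde{p}_A\neq0$ be any local density which completes $\D_g$ and $N$ to the extended corner algebra. Coadjoint orbits of $\mf{sl}(2,\RR)\ltimes\RR^2$ with non-zero momentum are four-dimensional, so by (b) the cubic Casimir vanishes:
\be\label{cubic}
\tilde{p}_AN^A{}_B\,\eps^{BC}\tilde{p}_C=(q^A\tilde{p}_A)(\eps^{BC}p_B\tilde{p}_C)=0.
\ee
Thus $\tilde{p}_A$ is proportional to $e_A^+$ or to $e_A^-$. In every local realization of the extended corner algebra on this phase space, the translation charge is a null conormal.

\section{Conclusion}

We have enlarged the Lorentz-diffeomorphism boundary symmetry of \cite{Geiller} to the algebra \eqref{main}, on the same phase space and without boundary conditions. The first summand contains commuting surface translations, and the second is the centrally extended algebra usually found at infinity. We have also shown that the number of independent currents, the number of directions of translation and the size of the semisimple algebra are maximal among centreless current algebras, and that Lorentz invariance fixes the central charge.

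These results bear on the quantization of corner symmetries. The representations of the extended corner group built in \cite{NV} are induced from orbits whose weight three invariant, which is the Casimir \eqref{cubic}, vanishes nowhere. Such orbits do not arise from local charges on the phase space of \cite{DF}. This does not exclude them on the larger phase space of \cite{CLP,Freidel}, but for the original edge modes the relevant orbits are the degenerate ones.

Our analysis is classical and concerns Lie algebras, and we do not claim that the flows are complete. The charges $K$, $J$ and $M$ are singular where the null expansion vanishes, although the Poincar\'e currents remain regular there. The bounds do not cover charges which are non-local along $S$. Finally, the construction uses a real null normal. The bounds of section \ref{subsec:max} do not depend on the signature, but we do not know whether they are attained in Euclidean gravity.

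\appendix

\section{Degree of a Poisson bracket}
\label{app:degree}

Local densities on a connected open set of jets form an integral domain. Let $\KK$ be its field of fractions, with the total derivative $\partial$. The ring $\KK[\partial]$ of differential operators is Euclidean and embeds in the skew field of pseudodifferential operators. Ranks of matrices are taken over this skew field, and do not change when the open set is made smaller. By the Euclidean algorithm, the rows of a matrix differential operator of rank one are left multiples of a single row.

A square matrix operator is \emph{non-degenerate} if it has full rank. Its \emph{degree} is then the order of its Dieudonn\'e determinant. We use the following properties, which can be found in section 3 of \cite{CDK} and, for the last one, in proposition A.2.10 of \cite{DK}.
\begin{itemize}
\item[(1)] We have $\deg(\mathsf{AB})=\deg\mathsf{A}+\deg\mathsf{B}$, and the formal adjoint satisfies $\deg\mathsf{A}^*=\deg\mathsf{A}$.
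\item[(2)] A triangular matrix with non-zero diagonal entries is non-degenerate, and its degree is the sum of their orders.
\item[(3)] A non-degenerate matrix differential operator has non-negative degree. The degree is zero if and only if the inverse is also a differential operator.
\item[(4)] An $m\times m$ operator of order $s$ with invertible leading coefficient is non-degenerate and has degree $ms$.
\end{itemize}

By \eqref{flow} and \eqref{gradient}, the bracket operator of $(e,\omega)$ is
\be
\Hs=\begin{pmatrix}\operatorname{ad}_e&\De\\\De&\lambda\operatorname{ad}_e\end{pmatrix}.
\ee
It has degree six by (4), and so does $\Hs_0$. If six local densities $v$ have the linearization $\delta v=\Ts(\delta e,\delta\omega)$, then $v[x]$ has parameters $(\alpha,\beta)=\Ts^*x$, and $\Hs_v=\Ts\Hs\Ts^*$. When $\Hs_v$ is non-degenerate so is $\Ts$, and (1) and (3) give
\be
\deg\Hs_v=6+2\deg\Ts\geq6.
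\ee
This is \eqref{bound}. It does not require the change of variables to be invertible.

\section{Metric corner term}
\label{app:corner}

The first order and metric potentials differ by a known corner term \cite{DPS,FGP}, which we evaluate here in the variables \eqref{pq}. Any variation of an invertible triad can be written as
\be
\delta e_\mu=\f{1}{2}\delta g_{\mu\nu}g^{\nu\sigma}e_\sigma+[e_\mu,\gamma].
\ee
For the torsion-free connection, the first term contributes the Einstein--Hilbert potential to $\delta\omega\wedge e$, and the second contributes $\De\gamma\wedge e=\de(\gamma\cdot e)$. Hence
\be\label{corner}
\Theta_g=\Theta-\oint\rho\,\gamma\cdot t.
\ee
Since $[\,\cdot\,,\gamma]$ is the antisymmetric part of the map $\delta e\,e^{-1}$, we have
\be
2\gamma\cdot t=k\cdot(n^\mu\delta e_\mu)-n\cdot(k^\mu\delta e_\mu)=2k\cdot\delta n+n^A\delta e_A^--k^A\delta e_A^+.
\ee
The basis $(k^A,n^A)$ is dual to $(e_A^+,e_A^-)$, so $k^A\delta e_A^++n^A\delta e_A^-=\delta\ln\Delta$. With $n=P$ and $k=K/\rho^2$, we obtain
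\be
\rho\,\gamma\cdot t=\rho\,k\cdot\delta n-\rho\,k^A\delta e_A^++\f{\rho}{2}\delta\ln\Delta=\f{1}{\rho}K\cdot\delta P-q^A\delta p_A.
\ee
Substituting this in \eqref{corner} gives \eqref{metric potential}.

\begin{thebibliography}{99}

\bibitem{DF} W.~Donnelly and L.~Freidel, \emph{Local subsystems in gauge theory and gravity}, arXiv:1601.04744.

\bibitem{Speranza1} A.~J.~Speranza, \emph{Local phase space and edge modes for diffeomorphism-invariant theories}, arXiv:1706.05061.

\bibitem{Geiller} M.~Geiller, \emph{Lorentz-diffeomorphism edge modes in 3d gravity}, arXiv:1712.05269.

\bibitem{CL} L.~Ciambelli and R.~G.~Leigh, \emph{Isolated surfaces and symmetries of gravity}, arXiv:2104.07643.

\bibitem{FOPS} L.~Freidel, R.~Oliveri, D.~Pranzetti and S.~Speziale, \emph{Extended corner symmetry, charge bracket and Einstein's equations}, arXiv:2104.12881.

\bibitem{CLP} L.~Ciambelli, R.~G.~Leigh and P.-C.~Pai, \emph{Embeddings and integrable charges for extended corner symmetry}, arXiv:2111.13181.

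\bibitem{Freidel} L.~Freidel, \emph{A canonical bracket for open gravitational system}, arXiv:2111.14747.

\bibitem{Speranza2} A.~J.~Speranza, \emph{Ambiguity resolution for integrable gravitational charges}, arXiv:2202.00133.

\bibitem{NV} G.~Neri and L.~Varrin, \emph{Representation theory of three-dimensional corner symmetries}, arXiv:2609.17666.

\bibitem{GeillerCS} M.~Geiller, \emph{Edge modes and corner ambiguities in 3d Chern--Simons theory and gravity}, arXiv:1703.04748.

\bibitem{GG} M.~Geiller and C.~Goeller, \emph{Dual diffeomorphisms and finite distance asymptotic symmetries in 3d gravity}, arXiv:2012.05263.

\bibitem{GGM} M.~Geiller, C.~Goeller and N.~Merino, \emph{Most general theory of 3d gravity: Covariant phase space, dual diffeomorphisms, and more}, arXiv:2011.09873.

\bibitem{Adami1} H.~Adami, M.~M.~Sheikh-Jabbari, V.~Taghiloo, H.~Yavartanoo and C.~Zwikel, \emph{Symmetries at null boundaries: two and three dimensional gravity cases}, arXiv:2007.12759.

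\bibitem{GGZ} M.~Geiller, C.~Goeller and C.~Zwikel, \emph{3d gravity in Bondi--Weyl gauge: charges, corners, and integrability}, arXiv:2107.01073.

\bibitem{Adami2} H.~Adami, P.~Mao, M.~M.~Sheikh-Jabbari, V.~Taghiloo and H.~Yavartanoo, \emph{Symmetries at causal boundaries in 2D and 3D gravity}, arXiv:2202.12129.

\bibitem{BH} J.~D.~Brown and M.~Henneaux, \emph{Central charges in the canonical realization of asymptotic symmetries: an example from three dimensional gravity}, Commun. Math. Phys. \textbf{104} (1986) 207.

\bibitem{BC} G.~Barnich and G.~Comp\`ere, \emph{Classical central extension for asymptotic symmetries at null infinity in three spacetime dimensions}, arXiv:gr-qc/0610130.

\bibitem{Taghiloo} V.~Taghiloo, \emph{Darboux soft hair in 3D asymptotically flat spacetimes}, arXiv:2407.00525.

\bibitem{CFP} V.~Chandrasekaran, \'E.~\'E.~Flanagan and K.~Prabhu, \emph{Symmetries and charges of general relativity at null boundaries}, arXiv:1807.11499.

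\bibitem{Wieland} W.~Wieland, \emph{Quantum gravity in three dimensions, Witten spinors and the quantisation of length}, arXiv:1711.01276.

\bibitem{Dirac} P.~A.~M.~Dirac, \emph{A remarkable representation of the $3+2$ de Sitter group}, J. Math. Phys. \textbf{4} (1963) 901.

\bibitem{DS} V.~G.~Drinfeld and V.~V.~Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Sov. Math. \textbf{30} (1985) 1975.

\bibitem{Adamovic} D.~Adamovi\'c, \emph{Realizations of simple affine vertex algebras and their modules: the cases $\widehat{sl(2)}$ and $\widehat{osp(1,2)}$}, Commun. Math. Phys. \textbf{366} (2019) 1025.

\bibitem{CM} D.~H.~Collingwood and W.~M.~McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold (1993).

\bibitem{Wang} W.~Wang, \emph{Dimension of a minimal nilpotent orbit}, Proc. Amer. Math. Soc. \textbf{127} (1999) 935.

\bibitem{Weinstein} A.~Weinstein, \emph{The local structure of Poisson manifolds}, J. Diff. Geom. \textbf{18} (1983) 523.

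\bibitem{Larsson} T.~A.~Larsson, \emph{Lowest-energy representations of non-centrally extended diffeomorphism algebras}, arXiv:physics/9705040.

\bibitem{CDK} S.~Carpentier, A.~De~Sole and V.~G.~Kac, \emph{Rational matrix pseudodifferential operators}, arXiv:1206.4165.

\bibitem{DK} A.~De~Sole and V.~G.~Kac, \emph{The variational Poisson cohomology}, arXiv:1106.0082.

\bibitem{DPS} E.~De~Paoli and S.~Speziale, \emph{A gauge-invariant symplectic potential for tetrad general relativity}, arXiv:1804.09685.

\bibitem{FGP} L.~Freidel, M.~Geiller and D.~Pranzetti, \emph{Edge modes of gravity. Part I. Corner potentials and charges}, arXiv:2006.12527.

\end{thebibliography}

\end{document}
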